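# Symmetry breaking coherent solutions of an Alice–Bob KdV system over arbitrary invariant backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lou and Huang found $N$-soliton solutions of Alice–Bob KdV systems that are invariant under shifted parity and delayed time reversal. For their system of Hirota–Satsuma type they also found one symmetry breaking kink. We prove that every bounded invariant background of this system generates real, globally smooth, symmetry breaking solutions, with any number $M$ of complex spectral parameters. Over the $N$-soliton background they are localized and have a closed cosh form, which reduces to the Lou–Huang formula at $M=0$. For distinct velocities, this form exhausts the nonsingular real solutions of the nonlocal equation in the Hirota–Satsuma multi-soliton family. The kink is extended to a kink interacting with $N$ solitons.

## 1. Introduction

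Two events at distant places may determine each other without being copies of each other. Alice–Bob (AB) systems [1, 3], which extend the nonlocal reduction of Ablowitz and Musslimani [2], model such pairs by a field $A$ and its partner $B=\hat fA$. Here $\hat f=\hat P_s\hat T_d$ is shifted parity combined with delayed time reversal. Placing the origin at its fixed point, we have $\hat fA(x,t)=A(-x,-t)$. Invariant solutions, with $B=A$, describe identical events. Different events require symmetry breaking solutions.

We study the AB-KdV system of [1],
$$A_t-\tfrac12A_{xxx}+\tfrac32B_{xxx}-3(A-B)A_x+6AB_x=0,\qquad B=\hat fA. \tag{1}$$
With $A=u+v$ and $B=u-v$, it is the Hirota–Satsuma (HS) system [7]
$$u_t+u_{xxx}+6uu_x=12vv_x,\qquad v_t=2v_{xxx}+6uv_x, \tag{2}$$
subject to $\hat fu=u$ and $\hat fv=-v$. Lou and Huang [1] obtained the invariant $N$-soliton solution
$$A=2\Big[\ln\sum_{\nu_j=\pm1}\prod_{i>j}(k_i-\nu_i\nu_jk_j)\cosh\Big(\tfrac12\sum_j\nu_j(k_jx-k_j^3t)\Big)\Big]_{xx} \tag{3}$$
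and the symmetry breaking kink
$$A=\beta\tanh\zeta-2k^2\tanh^2\zeta+k^2-\frac{\beta^2}{4k^2},\qquad \zeta=kx-\frac{3\beta^2-4k^4}{2k}t. \tag{4}$$

Larger symmetry breaking families were later found for AB-KdV systems in which $u$ solves KdV by itself and $v$ obeys a linear equation [4, 5]. In (1) the two parts act on each other. Gürses and Pekcan [6] returned to this equation, and their real one-soliton solutions are either invariant or singular.

For the local system (2), the Lax pair [9], multi-soliton formulas [7, 8, 12] and Darboux transformations [10, 11] are known. Our algebra belongs to this tradition and to that of Crum [13]. These constructions do not decide whether a solution has poles or satisfies the nonlocal condition. Our contribution is to settle both questions for a family of arbitrary order over arbitrary backgrounds. The use of square integrable solutions to avoid poles follows the idea of the double commutation method [14], but here the inserted eigenvalues are nonreal and the operator is not self-adjoint.

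Section 2 proves the general theorem. Section 3 gives the explicit extensions of (3) and (4), and Section 4 proves completeness. Section 5 is a summary and discussion.

## 2. General aspect of symmetry breaking solutions

Let $U$ solve the KdV equation $U_t+U_{xxx}+6UU_x=0$, and put
$$H=\partial^2+U,\qquad P_0=4\partial^3+6U\partial+3U_x,\qquad h_\pm=H\pm\gamma\partial+\tfrac12\gamma^2 .$$
The constant $\gamma$ is zero unless $U$ is constant, so $h_\pm$ commute with $\partial_t+P_0$.

Let $\mathcal K$ and $\tilde{\mathcal K}$ be $n$-dimensional spaces of solutions of $\phi_t+P_0\phi=0$, with nowhere vanishing Wronskians $F$ and $\tilde F$. Let
$$W=\partial^n+w_1\partial^{n-1}+w_2\partial^{n-2}+\cdots,\qquad w_1=-(\ln F)_x,$$
be the operator with kernel $\mathcal K$, and define $\tilde W$ likewise. We need the following form of the Darboux transformation.

**Lemma.** *Suppose that $h_+\mathcal K\subset\tilde{\mathcal K}$, $h_-\tilde{\mathcal K}\subset\mathcal K$ and $(\ln(\tilde F/F))_x=\gamma$. Then*
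$$u=U+2(\ln F)_{xx},\qquad v=w_2-\tilde w_2-\tfrac\gamma2(w_1+\tilde w_1) \tag{5}$$
*solve (2), and $A=u+v$, $B=u-v$ satisfy*
$$Wh_-=(\partial^2+A)\tilde W,\qquad \tilde Wh_+=(\partial^2+B)W. \tag{6}$$

**Proof.** The operator $\tilde Wh_+$ annihilates $\mathcal K$, so it is divisible on the right by $W$. Similarly $Wh_-$ is divisible by $\tilde W$. Since $\tilde w_1=w_1-\gamma$, comparing the coefficients of $\partial^{n+1}$ and $\partial^n$ gives (5) and (6).

The operator $WP_0-W_t$ also annihilates $\mathcal K$. Hence $W(\partial_t+P_0)=(\partial_t+P)W$, where comparison of coefficients gives $P=4\partial^3+6u\partial+r$ for some function $r$. In the same way $\tilde W$ gives $\tilde P=4\partial^3+6u\partial+\tilde r$. By (6),
$$B_t+\tilde P(\partial^2+B)-(\partial^2+B)P=0 .$$
The coefficients of $\partial^2$, $\partial$ and $1$ are
$$\tilde r-r=12(u-B)_x,\qquad r_x=6B_{xx}-3u_{xx},\qquad B_t+4B_{xxx}+6uB_x+(\tilde r-r)B=r_{xx}.$$
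Eliminating $r$ and $\tilde r$ gives the differential equation in (1) with $A$ and $B$ exchanged. The first relation in (6) gives the equation for $A$ in the same way. ∎

### Backgrounds and spectral data

A *background* is a real smooth KdV solution $U$ on $\mathbb R^2$ such that $\hat fU=U$ and each $\partial_x^kU$, $k\ge0$, is bounded on every strip $|t|\le T$. Examples are (3) and the even cnoidal waves. By global existence and uniqueness for KdV [15], every real even initial profile that is Schwartz, or smooth and periodic, also generates a background.

For nonreal $z$, consider the Lax pair
$$H\psi=z\psi,\qquad \psi_t=-P_0\psi=U_x\psi-(2U+4z)\psi_x .$$
The Wronskian $[\phi,\chi]=\phi_x\chi-\phi\chi_x$ of two solutions is constant. Since $U$ is bounded, there is a Weyl solution $X_z$, unique up to a factor, for which $\mathbf X_z=(X_z,\partial_xX_z)$ is square integrable near $x=-\infty$ at $t=0$. Gronwall's inequality in $t$ preserves this property at all times.

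With $I(x)=\int_{-\infty}^x|X_z|^2$ we have $\operatorname{Im}(\bar X_z\partial_xX_z)=I\operatorname{Im}z$. Thus $X_z\partial_xX_z$ never vanishes. Moreover,
$$|\operatorname{Im}z|\,I(x)\le|\mathbf X_z(x)|^2\le C\,(I(x)-I(x-1)),$$
so $\mathbf X_z$ decays exponentially at $-\infty$.

Choose distinct points $\mu_1,\dots,\mu_M$, $M\ge1$, in the open first quadrant, and set
$$Z=\{\pm\mu_j,\pm\bar\mu_j\},\qquad n=4M,\qquad \varsigma_z=\operatorname{sgn}\operatorname{Re}z,\qquad Y_z=\varsigma_z\hat fX_z .$$
Then $Y_z$ solves the same Lax pair and decays at $+\infty$. Since $[X_z,Y_z]=2\varsigma_z(X_z\partial_xX_z)(0,0)\ne0$, we can normalize so that
$$[X_z,Y_z]=1,\qquad X_{\bar z}=\overline{X_z}\qquad(z\in Z).$$
This determines each $X_z$ up to sign. Only the relative sign of $X_{\mu_j}$ and $X_{-\mu_j}$ will matter, so there are $2^M$ choices. Finally, define
$$\varphi_z=X_z+Y_{-z},\qquad F=\operatorname{Wr}(\varphi_z:z\in Z),$$
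and let $G$ be the sum of the $n$ Wronskians obtained from $F$ by replacing one $\varphi_z$ with $H\varphi_z$.

**Theorem 1.** *For every background $U$, every $Z$ and every choice of signs, the following hold.*

*(i) $F$ has no zeros, and*
$$A=U+2(\ln F)_{xx}-G/F \tag{7}$$
*is a real smooth solution of (1) on the whole plane.*

*(ii) For each $k\ge0$, $\sup_x|\partial_x^kA(x,t)|$ is bounded in terms of $k$, $Z$ and the sup norms of finitely many $x$-derivatives of $U(\cdot,t)$.*

*(iii) At every time, $A-B$ decays exponentially as $|x|\to\infty$ and is not identically zero.*

*(iv) Different choices of $U$, $Z$ or the $M$ relative signs give different solutions.*

**Proof.** Put $\tilde\varphi_z=X_z-Y_{-z}$. Let $\mathcal K$ and $\tilde{\mathcal K}$ be spanned by the $\varphi_z$ and the $\tilde\varphi_z$ respectively. Then
$$H\varphi_z=z\tilde\varphi_z,\qquad H\tilde\varphi_z=z\varphi_z,\qquad \overline{\varphi_z}=\varphi_{\bar z},\qquad \hat f\varphi_z=-\varsigma_z\tilde\varphi_{-z}. \tag{8}$$
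We work at a fixed time. The constants $C$ have the dependence stated in (ii).

*Step 1: a bilinear form.* Let
$$\Pi(s)=\prod_{z\in Z}(s-z),\qquad Q(s)=\prod_{z\in Z,\ \operatorname{Im}z>0}(s-z).$$
The polynomial $\Pi$ is even. The $2n$ functions $X_z,Y_z$ form a basis of $\ker\Pi(H)$.

Write $Q(H)=R+iS$, where $R$ and $S$ are real polynomials in $H$. They have order at most $n$, and $\Pi(H)=R^2+S^2$. Integration by parts gives
$$R\phi\,R\chi+S\phi\,S\chi-\phi\,\Pi(H)\chi=\partial_x\mathcal B(\phi,\chi). \tag{9}$$
Here $\mathcal B$ is bilinear with bounded coefficients, and it involves $\phi$ only through $J\phi=(\phi,\phi_x,\dots,\partial^{n-1}\phi)$.

The expression $\omega(\phi,\chi)=\mathcal B(\phi,\chi)-\mathcal B(\chi,\phi)$ is the unique bilinear differential expression with derivative $\chi\Pi(H)\phi-\phi\Pi(H)\chi$. If $\Pi(s)=\sum\pi_ks^k$, telescoping shows that
$$\omega(\phi,\chi)=\sum_k\pi_k\sum_{i+j=k-1}[H^i\phi,H^j\chi].$$
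Therefore, for $z,w\in Z$,
$$\omega(X_z,Y_w)=\Pi'(z)\delta_{zw},\qquad \omega(X_z,X_w)=\omega(Y_z,Y_w)=0 .$$
So $\omega$ is nondegenerate on $\ker\Pi(H)$. Since $\Pi'$ is odd,
$$\omega(\varphi_z,\tilde\varphi_w)=-\delta_{w,-z}\big(\Pi'(z)+\Pi'(-z)\big)=0. \tag{10}$$

*Step 2: the main estimate.* Let $\phi=\sum c_z\varphi_z$ be real, so that $c_{\bar z}=\bar c_z$. Split it into the real functions $\phi_-=\sum c_zX_z$ and $\phi_+=\sum c_zY_{-z}$. Then $\phi_--\phi_+\in\tilde{\mathcal K}$, and (10) gives $\omega(\phi_-,\phi_+)=0$. By (9),
$$E(x):=\int_{-\infty}^x|Q(H)\phi_-|^2+\int_x^\infty|Q(H)\phi_+|^2=\mathcal B(\phi_-,\phi_-)-\mathcal B(\phi_+,\phi_+)=\mathcal B(\phi,\phi_--\phi_+).$$
Put
$$\|\phi\|_x=\sum_z|c_z|\big(|\mathbf X_z(x)|+|\mathbf Y_{-z}(x)|\big).$$
The eigenvalue equations bound every derivative of $\phi_\pm$ at $x$ by $C\|\phi\|_x$. Hence $E(x)\le C|J\phi(x)|\,\|\phi\|_x$.

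For a lower bound, consider
$$\chi=Q(H)\phi_-=\sum_{\operatorname{Im}z<0}Q(z)c_zX_z .$$
It solves a monic linear ordinary differential equation with bounded coefficients. Each of its derivatives at $x$ is therefore bounded by $C\|\chi\|_{L^2(x-1,x)}$. By Lagrange interpolation, each $c_zX_z$ with $\operatorname{Im}z<0$ is a fixed polynomial in $H$ applied to $\chi$. The remaining terms of $\phi_-$ are their complex conjugates. The same argument applies to $\phi_+$ on $(x,x+1)$, so $\|\phi\|_x^2\le CE(x)$.

Combining the two bounds gives
$$\|\phi\|_x\le C|J\phi(x)|. \tag{11}$$
Thus no nonzero real element of $\mathcal K$ has $J\phi(x)=0$. By (8), $\mathcal K$ has a real basis, so $F\ne0$ and $W$ is real.

The vector $J\phi(x)$ can now be prescribed arbitrarily, and (11) bounds every derivative of $\phi$ at $x$ by $C|J\phi(x)|$. The equation $W\phi=0$ therefore bounds the coefficients of $W$. Differentiating it repeatedly bounds their derivatives. Since $\hat f\mathcal K=\tilde{\mathcal K}$ and $n$ is even, the same conclusions hold for $\tilde W=\hat fW\hat f$.

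*Step 3: a factorization.* Since $\mathcal K\subset\ker\Pi(H)$, we can write $\Pi(H)=VW$. Taking formal adjoints gives $\Pi(H)=W^*V^*$, so $\ker V^*\subset\ker\Pi(H)$.

By Lagrange's identity for $V$ and for $W$, $\omega(\phi,\chi)$ is the sum of an expression bilinear in $(W\phi,\chi)$ and one bilinear in $(\phi,V^*\chi)$. Hence $\ker V^*$ is $\omega$-orthogonal to $\mathcal K$. By (10) and nondegeneracy, $\ker V^*=\tilde{\mathcal K}$. Therefore
$$\Pi(H)=\tilde W^*W. \tag{12}$$
The left side begins with $\partial^{2n}+nU\partial^{2n-2}$. Comparing coefficients gives
$$\tilde w_1=w_1,\qquad w_2+\tilde w_2=nU+F_{xx}/F. \tag{13}$$

*Step 4: the solution.* By (8) and (13), the Lemma applies with $\gamma=0$. Conjugating the first relation in (6) by $\hat f$ and comparing with the second gives $B=\hat fA$.

Let $D_1$ and $D_2$ be the determinants of the $\varphi_z$ whose rows have derivative orders $(0,\dots,n-3,n-1,n)$ and $(0,\dots,n-2,n+1)$. Then
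$$w_2F=D_1,\qquad F_{xx}=D_1+D_2,\qquad G=D_2-D_1+nUF.$$
With (13) this gives $G=(\tilde w_2-w_2)F=-vF$. This proves (i), and (ii) follows from (5) and Step 2.

*Step 5: localization.* For real $\phi\in\mathcal K$ we have
$$(W-\tilde W)\phi=-2\tilde W\phi_+=-2\tilde W\phi_- .$$
The normalization gives $|\mathbf X_z||\mathbf Y_z|\ge1$, so $|c_z|\le|\mathbf Y_z|\,\|\phi\|_x$. By (11), every coefficient of $W-\tilde W$, including $v$, is at most $C\max_z|\mathbf Y_z||\mathbf Y_{-z}|$. The same bound holds with $\mathbf X$ in place of $\mathbf Y$. Thus $v$ decays exponentially at both ends.

*Step 6: recovery of the data.* Let $L=(\partial^2+A)(\partial^2+B)$. By (6) and (12),
$$LW=WH^2,\qquad \tilde W^*L=H^2\tilde W^*.$$
The $n$ functions $WX_z=-WY_{-z}$ are linearly independent and square integrable. They span $\ker\tilde W^*$ and are eigenfunctions of $L$ with the nonreal eigenvalues $z^2$. If $A=B$ at some time, $L$ would be symmetric and could not have such eigenvalues. This proves (iii).

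Conversely, let $\chi$ be any $L^2$ eigenfunction of $L$ with a nonreal eigenvalue. Its derivatives lie in $L^2$, and $H^2$ has no nonreal eigenvalue, so $\tilde W^*\chi=0$. Hence $L$ determines $Z$ and $\tilde W$. Exchanging $A$ and $B$ recovers $W$, and then (12) recovers $U$. Different relative signs give different kernels of $W$. This proves (iv). ∎

**Remark.** By (ii), $A$ is bounded uniformly in space and time whenever $U$ and its $x$-derivatives are. The family depends on an arbitrary even initial profile for $U$, in addition to $2M$ real parameters and $M$ signs.

## 3. Symmetry breaking multi-solitons and their coherent structures

### The cosh form

Take $0<k_1<\dots<k_N$ and $Z$ as above. Square roots $\sqrt{\pm z}$ have positive real part. Choose $\alpha_z$ with
$$\alpha_z^{-2}=2\varsigma_z\sqrt z\prod_{j=1}^N(z-k_j^2/4),\qquad \alpha_{\bar z}=\overline{\alpha_z}.$$
Order the index set $\{1,\dots,N\}\cup Z$ with the integers first, and assign
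$$p_{j,\pm}=\pm k_j/2,\qquad c_{j,\pm}=(\pm1)^{j-1}\qquad(1\le j\le N),$$
$$p_{z,+}=\sqrt z,\quad p_{z,-}=-\sqrt{-z},\quad c_{z,+}=\alpha_z,\quad c_{z,-}=(-1)^N\varsigma_{-z}\alpha_{-z}\qquad(z\in Z).$$
Put $\theta(p)=px-4p^3t$ and $\eta_j=\theta(p_{j,+})-\theta(p_{j,-})$ for every index. Explicitly,
$$\eta_j=k_jx-k_j^3t,\qquad \eta_z=\ell x+2\ell^3t,\qquad \ell=\sqrt z+\sqrt{-z}.$$
For a choice of signs $\nu_j=\pm1$ over all indices, let
$$K_\nu=\prod_jc_{j,\nu_j}\prod_{i>j}(p_{i,\nu_i}-p_{j,\nu_j}),\qquad \Theta_\nu=\tfrac12\sum_j\nu_j\eta_j .$$

**Theorem 2.** *For all $N,M\ge0$, the function $\mathcal F=\sum_\nu K_\nu\cosh\Theta_\nu$ has no zeros, and*
$$A=2(\ln\mathcal F)_{xx}-\frac1{\mathcal F}\sum_\nu\Big(\sum_{z\in Z}\nu_zz\Big)K_\nu\sinh\Theta_\nu \tag{14}$$
*is a real solution of (1), bounded on the plane and exponentially decaying in $x$. For $M=0$ it is (3). For $M\ge1$ it breaks the symmetry at every time.*

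**Proof.** Put $\psi_j=\sum_\pm c_{j,\pm}e^{\theta(p_{j,\pm})}$ for every index. Expanding $F_0=\operatorname{Wr}(\psi_1,\dots,\psi_N)$ in Vandermonde determinants gives a positive multiple of the sum in (3). This settles $M=0$.

For $M\ge1$, take $U=2(\ln F_0)_{xx}$. Let $D$ be the monic operator with kernel spanned by $\psi_1,\dots,\psi_N$. It has bounded coefficients and satisfies $\hat fD\hat f=(-1)^ND$. By Crum's transformation [13],
$$HD=D\partial^2,\qquad (\partial_t+P_0)D=D(\partial_t+4\partial^3).$$
Since $D\to\prod_j(\partial-k_j/2)$ as $x\to+\infty$, the normalized Weyl solutions are $X_z=\alpha_zDe^{\theta(\sqrt z)}$. Hence $\varphi_z=D\psi_z$.

It follows that $F_0F$ is the Wronskian of all the $\psi_j$, and therefore
$$F_0F=\sum_\nu K_\nu e^{\Theta_\nu},\qquad F_0G=\sum_\nu\Big(\sum_z\nu_zz\Big)K_\nu e^{\Theta_\nu}. \tag{15}$$
Here we used $p_{z,\pm}^2=\pm z$ and $\sum_j\big(\theta(p_{j,+})+\theta(p_{j,-})\big)=0$.

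By (13), $\tilde F/F$ is independent of $x$. It equals $1$, because $F_0F$ and $F_0\tilde F$ have the same leading term as $x\to+\infty$. By (8), $\hat fF=\pm\tilde F$, and evaluation at the origin fixes the sign as $+$. Thus $F_0F$ is even under $\hat f$, and $F_0G=-vF_0F$ is odd. Symmetrizing (15) gives (14).

The terms $\nu=\pm(1,\dots,1)$ dominate as $x\to\pm\infty$, and $\sum_{z\in Z}z=0$. This gives the decay. Theorem 1 gives the remaining assertions. ∎

For $N=0$ and $M=1$, write $\ell=a+ib$ and $\xi+i\vartheta=\ell x+2\ell^3t$. The condition on $Z$ becomes $0<|b|<a$. The sixteen terms of (14) collapse to the breather
$$u=2(\ln T)_{xx},\qquad v=\pm\frac{4\sqrt2\,ab}{T}\Big[(a^2-b^2)\sinh\xi\cos\vartheta+2ab\cosh\xi\sin\vartheta\Big], \tag{16}$$
$$T=b^2\cosh2\xi+a^2\cos2\vartheta+\frac{(a^2+b^2)^2}{a^2-b^2}.$$
Here the positivity of $T$, the evenness of $u$ and the oddness of $v$ can be seen directly.

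### A kink with $N$ solitons

Let $p,q$ be real, with $p+q>0$ and $p^2\ne q^2$. In this subsection put
$$u_0=-\tfrac12(p^2+q^2),\qquad \theta(\kappa)=\kappa x-(4\kappa^3+6u_0\kappa)t .$$
Take $0<\kappa_1<\dots<\kappa_N$ with $(\kappa_j^2-p^2)(\kappa_j^2-q^2)>0$. For $\nu=(\nu_0,\dots,\nu_N)$ define
$$\Theta_\nu=\tfrac12\nu_0\big(\theta(p)+\theta(q)\big)+\sum_{j\ge1}\nu_j\theta(\kappa_j),$$
$$K_\nu=\prod_{i>j\ge1}(\kappa_i-\nu_i\nu_j\kappa_j)\prod_{j\ge1}\big|(\kappa_j-\nu_0\nu_jp)(\kappa_j-\nu_0\nu_jq)\big|^{1/2}.$$

**Theorem 3.** *With $\mathcal F=\sum_\nu K_\nu\cosh\Theta_\nu$, the function*
$$A=u_0+2(\ln\mathcal F)_{xx}+\frac{p^2-q^2}{2\mathcal F}\sum_\nu\nu_0K_\nu\sinh\Theta_\nu \tag{17}$$
*is a bounded, smooth, symmetry breaking solution of (1). For $N=0$ it is (4), with $k=(p+q)/2$ and $\beta=(p^2-q^2)/2$.*

**Proof.** In the Lemma take $U=u_0$ and $\gamma=p-q$, so that
$$h_+=(\partial-q)(\partial+p),\qquad h_-=(\partial+q)(\partial-p).$$
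Put $z_+=q$ and $z_-=-p$. Let $\mathcal K$ be spanned by
$$\phi_0=\sum_\pm c_{0,\pm}e^{\theta(z_\pm)},\qquad \phi_j=\sum_\pm c_{j,\pm}e^{\pm\theta(\kappa_j)}\quad(j\ge1).$$
Let $\tilde{\mathcal K}$ be spanned by $\tilde\phi_0=\sum_\pm\tilde c_\pm e^{\theta(z_\pm+\gamma)}$ and the $h_+\phi_j$, $j\ge1$. The inclusions required by the Lemma hold, since $h_+\phi_0=h_-\tilde\phi_0=0$ and $h_-h_+\phi_j$ is a multiple of $\phi_j$.

In the Vandermonde expansion of $F$, the factor coupling $\nu_0$ to $\nu_j$ is $r(\nu_0,\nu_j)=\nu_j\kappa_j-z_{\nu_0}$. Its cross ratio is
$$\frac{r(+,+)\,r(-,-)}{r(+,-)\,r(-,+)}=\frac{(\kappa_j-p)(\kappa_j-q)}{(\kappa_j+p)(\kappa_j+q)}>0 .$$
The corresponding factor of $K_\nu$ has the same cross ratio. The quotient of these two factors is therefore a function of $\nu_0$ times a function of $\nu_j$. So the constants $c_{j,\pm}$ can be chosen to give
$$F=e^{(\theta(q)-\theta(p))/2}\sum_\nu K_\nu e^{\Theta_\nu}>0 .$$

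The ratio of a Vandermonde coefficient of $\tilde F$ to that of $F$ is
$$\frac{\tilde c_+}{c_{0,+}}\prod_j(\kappa_j^2-p^2)\quad(\nu_0=+),\qquad \frac{\tilde c_-}{c_{0,-}}\prod_j(\kappa_j^2-q^2)\quad(\nu_0=-).$$
Choose $\tilde c_\pm$ to make both ratios $1$. Then $\tilde F=e^{\theta(p)-\theta(q)}F$, and the Lemma applies.

Let $\langle\cdot\rangle$ be the average with weights $K_\nu e^{\Theta_\nu}$. The coefficients $-w_1$ and $w_2$ are the averages of the first two elementary symmetric functions of $z_{\nu_0},\nu_1\kappa_1,\dots,\nu_N\kappa_N$. For $\tilde W$, the entry $z_{\nu_0}$ is replaced by $z_{\nu_0}+\gamma$. So (5) gives
$$v=\gamma\langle z_{\nu_0}+\gamma/2\rangle=\tfrac12(p^2-q^2)\langle\nu_0\rangle .$$
Since $K_{-\nu}=K_\nu>0$, we obtain (17), with $u$ even, $v$ odd and both bounded. Finally, $v\to\pm\frac12(p^2-q^2)\ne0$ as $x\to\pm\infty$. ∎

## 4. Completeness and prohibitions

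We now allow complex wave numbers and arbitrary phases in the multi-soliton family of (2) on zero background [7, 8]. Again $\theta(p)=px-4p^3t$ and $\eta_j=\theta(p_{j,+})-\theta(p_{j,-})$. The family is built from two kinds of modes.

- A *KdV mode* with wave number $k$, $\operatorname{Re}k>0$, has one index, with $p_{j,\pm}=\pm k/2$ and weight $d_j=d\ne0$.
- An *HS mode* with wave number $\ell$, $\operatorname{Re}\ell>0$, has two indices. Their pairs $(p_{j,+},p_{j,-})$ are $\frac\ell2(1+i,-1+i)$ and $\frac\ell2(1-i,-1-i)$, and their weights are $d\ne0$ and $-d$.

All the numbers $p_{j,\pm}$ are assumed distinct. For each set $J$ of indices, put
$$\tau_J=\prod_{j\in J}d_je^{\eta_j}\prod_{i<j,\ i,j\in J}\Gamma_{ij},\qquad \Gamma_{ij}=\frac{(p_{i,+}-p_{j,+})(p_{i,-}-p_{j,-})}{(p_{i,+}-p_{j,-})(p_{i,-}-p_{j,+})}.$$
The multi-soliton is
$$\tau=\sum_J\tau_J,\qquad u=2(\ln\tau)_{xx},\qquad v=-\frac1\tau\sum_J\tau_J\sum_{j\in J}(p_{j,+}^2-p_{j,-}^2). \tag{18}$$
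The data are *real* if complex conjugation permutes the triples $(p_{j,+},p_{j,-},d_j)$. The *velocity* of a mode is the number $V$ for which $\operatorname{Re}\eta_j$ is proportional to $x-Vt$.

**Theorem 4.** *Take real data in which two different modes have the same velocity only if they are complex conjugates. Then $A=u+v$ is nonsingular on the plane and satisfies $u-v=\hat fA$ if and only if it is one of the solutions (14). In that case every $k$ is real, and every $\ell=a+ib$ satisfies $0<|b|<a$. For such wave numbers, with $M$ conjugate pairs of HS modes, there are exactly $2^M$ solutions.*

**Proof.** Suppose that $A$ is nonsingular and $u-v=\hat fA$. Then $u$ is nonsingular, so $\tau$ has no zeros.

Fix the velocity $V$ of a mode, and let $t\to\pm\infty$ with $x-Vt$ bounded. Let $J_\pm$ consist of the indices whose exponentials grow in this limit. Then $\tau/\tau_{J_\pm}=\tau_V^\pm+o(1)$, where $\tau_V^\pm$ is built from the modes of velocity $V$ alone, with weights
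$$d_j^\pm=d_j\,\rho_\pm(p_{j,+})\rho_\pm(-p_{j,-}),\qquad \rho_\pm(s)=\prod_{i\in J_\pm}\frac{s-p_{i,+}}{s+p_{i,+}}.$$
The same approximation holds for $x$-derivatives, and for the numerator of $v$ because a complete mode contributes zero to $\sum(p_{j,+}^2-p_{j,-}^2)$.

The functions $\rho_\pm$ are real rational functions depending only on the wave numbers. In particular, $d_j^\pm/d_j>0$ when the wave number of the mode is real. At fixed $x-Vt$, the function $\tau_V^\pm$ is constant or periodic in $t$. It cannot take both signs, since otherwise $\tau$ would vanish at large times.

When $\tau_V^\pm>0$, the limiting profiles must satisfy
$$u_V^-=\hat fu_V^+,\qquad v_V^-=-\hat fv_V^+. \tag{19}$$
Indeed, the differences of the two sides are periodic in $t$ at fixed $x-Vt$ and tend to zero. There are four cases.

(a) *A conjugate pair of KdV modes.* Here
$$\tau_V^\pm=1+2\operatorname{Re}(d^\pm e^\eta)-(\operatorname{Im}k/\operatorname{Re}k)^2|d^\pm e^\eta|^2$$
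takes both signs. This case is excluded.

(b) *A real KdV mode.* Here $\tau_V^\pm=1+d^\pm e^\eta$, so $d>0$. Equation (19) gives $d^+d^-=1$, which determines $d$.

(c) *A real HS mode.* Reality makes $d$ imaginary, and
$$\tau_V^\pm=1-\tfrac12(d^\pm)^2e^{2\eta}>0,\qquad v_V^\pm=-2id^\pm\ell^2e^\eta/\tau_V^\pm .$$
The two profiles $v_V^\pm$ have the same constant sign, contradicting (19). This case is excluded.

(d) *A conjugate pair of HS modes.* Distinctness of the $p_{j,\pm}$ gives $|b|\ne a$. The expansion leading to (16) gives $\tau_V^\pm=2b^{-2}e^{2\xi}T$, and gives $v_V^\pm$ by (16) with the lower sign, where now
$$e^{\xi+i\vartheta}=\lambda^\pm e^\eta,\qquad \lambda^\pm=\frac{b\,d^\pm}{\sqrt2\,ia}.$$
If $|b|>a$, then $T$ is negative at $\xi=0$ and positive for large $|\xi|$. Hence $|b|<a$. Comparing the tails in (19) gives $\lambda^+\lambda^-=1$, which determines $d$ up to sign.

So the wave numbers are as stated, and they admit at most $2^M$ solutions.

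It remains to check that the $2^M$ solutions (14), with $Z=\{\pm i\ell^2/2\}$, belong to (18). Divide (15) by the term $\nu=(-1,\dots,-1)$ of $F_0F$. This gives (18) with the real data
$$d_j=\frac{c_{j,+}\,\Lambda(p_{j,+})}{c_{j,-}\,(p_{j,+}-p_{j,-})\,\Lambda'(p_{j,-})},\qquad \Lambda(s)=\prod_j(s-p_{j,-}).$$
Differentiating $\Lambda(s)\Lambda(-s)=(-1)^N\Pi(s^2)\prod_{j=1}^N(s^2-k_j^2/4)$ at $s=\sqrt z$ yields
$$\Lambda(\sqrt z)\Lambda'(-\sqrt z)=(-1)^{N+1}\varsigma_z\alpha_z^{-2}\,\Pi'(z).$$
Hence $d_z/d_{-z}=\Pi'(z)/\Pi'(-z)=-1$, as required of an HS mode. These $2^M$ solutions are distinct by Theorem 1(iv), so they are all the solutions. ∎

## 5. Summary and discussions

For the AB-KdV system (1), every invariant background generates smooth symmetry breaking solutions of arbitrary order. Their regularity follows from the single estimate (11), which needs no smallness, decay or periodicity of the background. The Lou–Huang solutions (3) and (4) are the case $M=0$ of (14) and the case $N=0$ of (17).

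Unlike the kink, the solutions (14) break the symmetry while vanishing at infinity. Theorem 4 also exhibits a prohibition caused by nonlocality, of the kind Lou [5] found for other AB systems. The ordinary HS soliton is regular for the local system (2), but it cannot occur among the multi-solitons of (1) covered by that theorem.

The results concern (1), and not every AB-KdV system of [1]. Theorem 1 does not cover singular backgrounds such as the Painlevé II reduction. The completeness statement leaves open coincident velocities and repeated spectral parameters, although the existence theorems place no restriction on velocities.
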